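\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\X}{\mathfrak X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\sT}{\mathsf T}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\Dfd}{D_{\mathrm{fd}}}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\RHom}{\mathbb R\mathrm{Hom}}
\newcommand{\REnd}{\mathbb R\mathrm{End}}
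\newcommand{\Lo}{\otimes^{\mathbb L}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\DR}{\mathsf{DR}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Finite Koszul Duality]{Finite Koszul Duality on Elliptic Symplectic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a smooth quasi-projective symplectic variety with an elliptic $\Gm$-action whose fixed locus is projective. We show that the derived category of modules over any equivariant deformation quantization of $\X$ is Koszul dual to a Frobenius dg algebra with finite-dimensional cohomology, constructed on the core of $\X$. The category is homotopically finitely presented and has a smooth and proper compactification. When there are finitely many fixed points, as on a bionic symplectic variety, it is the perfect derived category of a finite dg quiver with one vertex for each fixed point. The Koszul dual also detects which bionic varieties are symplectic resolutions.
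\end{abstract}

\maketitle

\section{Introduction}

Kapranov \cite{Kap} identified $\mathcal D$-modules on a smooth variety $Y$ with dg modules over its de Rham complex. The force of this duality lies in the size of the dual. An algebra of infinite rank is traded for a coherent exterior algebra on the zero section of $T^*Y$, together with a single operator $d$. We prove a duality with the same finiteness for quantizations of more general symplectic varieties, and show that their module categories have finite presentations.

Let $(\X,\omega)$ be a smooth, connected, quasi-projective complex symplectic variety of dimension $2n>0$. Suppose that it carries an \emph{elliptic} $\Gm$-action: $\omega$ has weight $\ell>0$, and every point has a limit as $t\to\infty$. We assume throughout that the fixed locus $Y=Y_1\sqcup\dots\sqcup Y_N$ is projective. Examples include all conical symplectic resolutions, cotangent bundles of projective manifolds, and moduli spaces of Higgs bundles of coprime rank and degree. The role of the zero section is played by the \emph{core}, the set of points that also have a limit as $t\to0$. The core is projective, and it is Lagrangian if $\ell=1$ \cite[\S1.2]{HRV}. We call $\X$ \emph{bionic} if $Y$ is finite and is also the fixed locus of a commuting Hamiltonian $\Gm$-action. In that case the core lies in the canonical Lagrangian skeleton of \cite{BDMN2}.

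Let $\cA$ be an equivariant deformation quantization of $\X$, normalized so that $\hbar$ has weight one, and let $\cW=\cA[\hbar^{-1}]$. Write $D^b(\cA)$ and $D^b(\cW)$ for the bounded derived categories of coherent, respectively good, equivariant modules. Their precise definitions are in Section~\ref{sec:background}.

Bellamy, Dodd, McGerty and Nevins \cite{BDMN2} proved a Koszul duality for $\cW$-modules when $\X$ is bionic and locally free resolutions exist. Their dual is the endomorphism complex of a resolution of a holonomic object. Once its differential is forgotten, it is locally a matrix algebra over $\cW$, so it is no smaller than $\cW$. They also observe that the resulting category is not a coderived category in the sense of \cite{Po}. Our first theorem needs neither of their hypotheses and produces a finite dual.

\begin{thm}\label{thm:duality}
There is a bounded equivariant complex $S$ of coherent sheaves, supported on the core and independent of $\cA$, with the following properties. Regard $S$ as a left $\cA$-module killed by $\hbar$, and set
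\[
\Omega=\bigoplus_p\RHom_{\X}(S,S\tw p),\qquad
\Omega^\sharp=\bigoplus_p\RHom_{\cA}(S,S\tw p),
\]
where $\tw p$ is the shift of weights.
\begin{enumerate}
\item Both dg algebras have finite-dimensional total cohomology and are Frobenius. One has $\Omega_p\simeq0$ unless $0\le p\le n\ell$, and $\Omega_p^*\simeq\Omega_{n\ell-p}[2n]$. There are triangles $\Omega_p\to\Omega^\sharp_p\to\Omega_{p-1}[-1]$.
\item The functor $\DR(M)=\RG(\X,M\Lo_\cA S)$ is an equivalence from $D^b(\cA)$ to the derived category $\Dfd(\Omega^\sharp)$ of graded modules with finite-dimensional total cohomology.
\item It induces an equivalence
\[
D^b(\cW)\iso D^{\mathrm{abs}}(\Omega,d):=
\Dfd(\Omega^\sharp)\big/\big\langle\,\Omega^\sharp\Lo_\Omega L: L\in\Dfd(\Omega)\,\big\rangle .
\]
\end{enumerate}
\end{thm}

Part (1) says that $\Omega^\sharp$ is obtained from $\Omega$ by adjoining one element $d$ of weight and degree one, and the quantization enters only through this extension. The notation in (3) follows Positselski \cite{Po,Po2}. In his theory, curved dg modules are graded modules over the algebra with $d$ adjoined, and the induced modules are contractible. The category $D^{\mathrm{abs}}(\Omega,d)$ depends only on the quasi-isomorphism type of $\Omega\to\Omega^\sharp$.

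Kontsevich \cite{Ko} proposed that the Fukaya category of a Weinstein manifold is assembled from finitely many pieces of data on its skeleton, and so is of finite type in the sense of \cite{TV}. We prove this finiteness for the category of all good $\cW$-modules, with no restriction on their supports.

\begin{thm}\label{thm:quiver}
The dg category $D^b(\cW)$ is homotopically finitely presented. If $Y$ consists of $N$ points, there is a finite graded quiver $Q$ with $N$ vertices, independent of $\cA$, and a $\C[\hbar]$-linear differential $\delta$ on $\C[\hbar]\otimes\C Q$ such that
\[
\perf(\C Q,\delta|_{\hbar=0})\simeq\perf(\X),\qquad
\perf(\C Q,\delta|_{\hbar=1})\simeq D^b(\cW).
\]
\end{thm}

The arrows of $Q$ are dual to Ext groups between complexes on the core, and $\delta$ has degree at most $n\ell$ in $\hbar$. Thus a category defined by formal power series is described by finitely many complex numbers.

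If we divide by perfect rather than induced modules, we obtain a version of the Bernstein--Gelfand--Gelfand correspondence \cite{BGG}.

\begin{thm}\label{thm:compact}
The stable category $\overline D=\Dfd(\Omega^\sharp)/\perf(\Omega^\sharp)$ is smooth and proper. It has a semiorthogonal decomposition into $n\ell+1$ copies of each $\perf(Y_i)$, and $D^b(\cW)$ is its quotient by the thick subcategory generated by one object. In particular, if $Y$ is finite, $\overline D$ has a full exceptional collection of length $N(n\ell+1)$.
\end{thm}

The existence of such a compactification is not a formal consequence of finite presentation \cite{Ef}.

All three theorems come from one construction: a generator of $\perf(\X)$ with no derived endomorphisms of negative weight. Such a generator lifts to every quantization, and positivity then replaces the Koszul property. We build it using Teleman's weight estimates \cite{Te} and the grade restriction method of Halpern-Leistner and Ballard--Favero--Katzarkov \cite{HL,HL2,BFK}. The homological algebra of Section~\ref{sec:koszul} adapts Keller's Koszul duality for dg categories \cite[\S10]{Ke} and Orlov's argument for graded Gorenstein algebras \cite{Or}; see also \cite{BS}. For $\hbar$-adically complete modules without a group action, a compact generator was constructed by Petit \cite{Pe}.

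\subsection{Symplectic resolutions}

A conical symplectic resolution has a tilting bundle \cite{Kal}. When its endomorphism algebra has a Koszul grading, as Bezrukavnikov and Mirkovi\'c proved for Slodowy varieties \cite{BM}, one can apply the usual nonhomogeneous Koszul duality \cite{Po,BCG}. Our results need no such grading, and they do not produce one: we make no claim that $\Omega$ is formal.

Among bionic varieties, the symplectic resolutions are singled out by a finiteness property of $\Omega$ familiar from the cohomology of finite groups.

\begin{thm}\label{thm:resolution}
Let $\X$ be bionic. Then $\X$ is a conical symplectic resolution if and only if the total Ext algebra of every object of $\Dfd(\Omega)$ is Noetherian.
\end{thm}

\subsection{Changing the elliptic action}

A bionic variety has many elliptic actions, and the definition of $D^b(\cW)$ involves a choice of one of them. The category does not.

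\begin{thm}\label{thm:independence}
Let a torus $\sT$ act on $\X$ and $\cA$, scaling $\hbar$. Let $\sigma,\tau$ be elliptic cocharacters with projective fixed loci, both giving $\hbar$ weight one. If $\sigma$ has finitely many fixed points, then the categories $D^b(\cW)$ defined by $\sigma$ and by $\tau$ are equivalent.
\end{thm}

\subsection{Categorical conventions}\label{sec:conventions}

All triangulated categories carry their dg enhancements, and all functors are derived. For a smooth $\Gm$-variety $Z$, we write $D^b(Z)$ for the \emph{equivariant} bounded coherent derived category and $\perf(Z)$ for the non-equivariant one. In an equivariant category, $\RHom$ is the complex of invariant morphisms. Weights are normalized so that regular functions on $\X$ have weights $\geq0$, and the generator of $\cO\tw k$ has weight $k$. The word ``generate'' refers to thick subcategories. A complex is \emph{finite} if its total cohomology is finite-dimensional. A finite graded dg algebra is \emph{Frobenius} if, as a module over itself, it is quasi-isomorphic to its linear dual up to shifts of degree and weight.

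We use three standard facts.
\begin{enumerate}
\item[(F1)] Let $\mathcal U,\mathcal V$ be thick subcategories of an idempotent complete category, with $\RHom(\mathcal U,\mathcal V)=0$. The objects $M$ that fit into a triangle $U\to M\to V$, with $U\in\mathcal U$ and $V\in\mathcal V$, form a thick subcategory.
\item[(F2)] A finite module over a smooth dg algebra is perfect. A smooth and proper dg algebra is homotopically finitely presented \cite[\S2]{TV}.
\item[(F3)] For a smooth variety $Z$, the category $\perf(Z)$ is smooth \cite{Lu}. A proper triangular dg algebra whose diagonal entries are smooth is smooth \cite{LS}.
\end{enumerate}

\section{Generators on Elliptic Symplectic Varieties}

In this section we construct the generator and its dual $S$. No quantization is involved.

\subsection{Cells and weights}

Let $C_i$ be the set of points whose limit lies in $Y_i$. It is smooth, and the limit map $p_i\colon C_i\to Y_i$ is an affine bundle \cite{BB}. We number the components so that each $U_i=C_1\cup\dots\cup C_i$ is open; see \cite[\S2]{BDMN1}. Then $\iota_i\colon C_i\to U_i$ is a closed embedding. Its normal bundle $\cN_i$ has strictly positive weights along $Y_i$. Let $\eta_i$ be the weight of $\det\cN_i|_{Y_i}$, so that $\eta_1=0$ and $\eta_i>0$ for $i>1$. We omit the index when working with one cell.

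The derived restriction of an equivariant complex $F$ to $Y_i$ splits into weight components $F_w$. The \emph{weights of $F$ on $Y_i$} are the $w$ with $F_w\neq0$.

\begin{lemma}\label{lem:cell}
Every $F\in D^b(C_i)$ has a finite filtration whose successive cones are the $p^*F_w$, in increasing order of $w$. In particular, if $u$ and $v$ are its lowest and highest weights, there are maps $p^*F_u\to F$ and $F\to p^*F_v$ which, on $Y_i$, are isomorphisms in weights $u$ and $v$ respectively.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $Y_i$ in $C_i$. The vector bundle $I^j/I^{j+1}$ has weights $\geq j$. Hence the $I$-adic filtration of $p_*F$, whose cones are $F|_{Y_i}\otimes I^j/I^{j+1}$, is finite in each weight. It follows that $F=0$ if $F|_{Y_i}=0$, and that $(p_*F)_u\cong F_u$. Adjunction gives the map $p^*F_u\to F$. Its cone has one weight fewer, and we conclude by induction.
\end{proof}

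The next estimate is due to Teleman \cite{Te}.

\begin{lemma}\label{lem:estimate}
If $F\in D^b(U_i)$ has weights $\geq m$ on $Y_i$, then $\RG_{C_i}(U_i,F)$ has weights $\geq m+\eta_i$, and each of its weight components is finite. Consequently, for every $F\in D^b(\X)$, the weights of $\RG(\X,F)$ are bounded below and each weight component is finite.
\end{lemma}

\begin{proof}
Let $c$ be the codimension of $C=C_i$. The filtration of local cohomology by order of pole is exhaustive and has cones
\[
\RG(C,\iota^*F\otimes\operatorname{Sym}^k\cN\otimes\det\cN)[-c],\qquad k\geq0 .
\]
The coefficient complex has weights $\geq m+k+\eta_i$ on $Y_i$. By Lemma~\ref{lem:cell}, the $k$th cone is a finite extension of complexes $\RG(Y_i,V\otimes p_*\cO_C)$, with $V$ of a single weight $\geq m+k+\eta_i$. The algebra $p_*\cO_C$ has non-negative weights and coherent weight components, and $Y_i$ is projective. This proves the first statement. The second follows because $\RG(\X,F)$ is an extension of the complexes $\RG_{C_i}(U_i,F)$.
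\end{proof}

We also need the following case of \cite[Theorem~1.1]{HL}, whose short proof we include.

\begin{lemma}\label{lem:extend}
For $i>1$, every object of $D^b(U_{i-1})$ extends to an object of $D^b(U_i)$ whose weights on $Y_i$ lie in $[-\eta_i,-1]$.
\end{lemma}

\begin{proof}
For $V\in D^b(C)$, the fibre of $\iota^*\iota_*V\to V$ is an extension of the complexes $V\otimes\wedge^j\cN^\vee[j]$ with $j\geq1$. Likewise, the cone of $V\to\iota^!\iota_*V$ is an extension of the $V\otimes\wedge^j\cN[-j]$ with $j\geq1$. Here $\iota^!=\iota^*\otimes\det\cN[-c]$.

Choose any coherent equivariant extension $F$. Suppose that its highest weight $v$ on $Y_i$ is non-negative. By Lemma~\ref{lem:cell} and adjunction, there is a map $F\to\iota_*p^*F_v$ that is an isomorphism in weight $v$ on $Y_i$. The target has weights in $[v-\eta,v]$. Replacing $F$ by the fibre lowers the highest weight and does not change $F|_{U_{i-1}}$. So we may assume that all weights are negative.

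Now suppose that the lowest weight $u$ is less than $-\eta$. The lowest weight of $\iota^!F$ is $u+\eta$, so we get a map $\iota_*p^*\big((\iota^!F)_{u+\eta}\big)\to F$ that is an isomorphism in weight $u$ on $Y_i$. Its source has weights in $[u,u+\eta]\subset[u,-1]$. Passing to the cone raises the lowest weight and keeps all weights negative. Finitely many such steps finish the proof.
\end{proof}

\subsection{Positive generators}

Let $\cC$ be an idempotent complete triangulated category with an autoequivalence $\tw1$, in which all complexes $\RHom(M,M')$ are finite.

\begin{defn}
An object $P\in\cC$ is a \emph{positive generator} if the objects $P\tw k$, for $k\in\mathbb Z$, generate $\cC$, if $\RHom(P\tw k,P)=0$ for $k<0$, and if $\REnd(P)$ is smooth. An \emph{augmentation} of $P$ is a map $P\to T$ such that $\RHom(P\tw k,T)=0$ for $k\neq0$ and $\RHom(P,P)\iso\RHom(P,T)$.
\end{defn}

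Given a positive generator, let $\cP_k$ be the subcategory generated by $P\tw k$. Then $\RHom(\cP_j,\cP_k)=0$ for $j<k$. By (F1), every $M\in\cC$ has a finite filtration whose cones $M_{(k)}\in\cP_k$ occur in increasing order of $k$. For an interval $J$, let $\cC_J$ consist of the objects with $M_{(k)}=0$ for $k\notin J$. Looking at the lowest nonzero cone, we see that
\begin{equation}\label{eq:lower}
M\in\cC_{\geq m}\iff\RHom(P\tw k,M)=0\text{ for all }k<m .
\end{equation}

We now construct a positive generator of $D^b(\X)$. Choose a generator $V_i$ of $\perf(Y_i)$ and place it in weight zero, taking $V_i=\C$ if $Y_i$ is a point. Start with $\iota_{i*}p_i^*V_i\in D^b(U_i)$, and extend it across $C_{i+1},\dots,C_N$ in turn using Lemma~\ref{lem:extend}. Call the result $E_i$, and put
\[
E=\bigoplus_iE_i,\qquad \Lambda_k=\RHom(E\tw k,E),\qquad \Lambda=\bigoplus_k\Lambda_k .
\]
Thus $\Lambda$ is the non-equivariant endomorphism algebra of $E$.

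\begin{prop}\label{prop:generator}
The object $E$ is a positive generator of $D^b(\X)$, and it generates $\perf(\X)$. Moreover, $\RHom(E_i,E_j)=0$ for $i<j$, and $\REnd(E_i)\simeq\REnd(V_i)$.
\end{prop}

\begin{proof}
On $Y_r$, the complex $E_i$ is zero if $r<i$. It has weights in $[-\eta_r,0]$ if $r=i$, and in $[-\eta_r,-1]$ if $r>i$. So $E_i^\vee\otimes E_j$ has weights $\geq-\eta_r$ on every $Y_r$, and Lemma~\ref{lem:estimate} gives $\Lambda_k\simeq0$ for $k<0$.

For $r>i$ this inequality is strict, so the cell $C_r$ contributes nothing in weight zero. Hence $\RHom(E_i,E_j)$ may be computed on $U_i$. If $j>i$, then $E_j$ vanishes there. If $j=i$, we obtain $\RHom(p^*V_i,\iota^!\iota_*p^*V_i)$. This is $\REnd(V_i)$, because $\wedge^{>0}\cN$ and the ideal of $Y_i$ in $C_i$ have positive weights. By (F3), $\Lambda_0$ is smooth.

A coherent sheaf on $U_i$ supported on $C_i$ is a finite extension of sheaves on $C_i$. By Lemma~\ref{lem:cell}, the twists of $E_i|_{U_i}$ therefore generate the kernel of the Verdier quotient $D^b(U_i)\to D^b(U_{i-1})$. By induction on $i$, the twists of $E$ generate $D^b(\X)$. Finally, $\perf(\X)$ is generated by the powers of an ample line bundle, which may be chosen equivariant. So $E$ generates $\perf(\X)$.
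\end{proof}

\subsection{The dual object}

Suppose that $x$ is not in the core. Its orbit map extends over $t=\infty$ but not over $t=0$, and so gives a finite equivariant morphism $\nu_x\colon\mathbb A^1\to\X$.

\begin{prop}\label{prop:dual}
There is an augmentation $E\to S$ in $D^b(\X)$. The complex $S$ is supported on the core, and there are natural isomorphisms
\begin{equation}\label{eq:serre}
\RHom(S,F)^*\cong\RHom(F,S\tw{n\ell}[2n]),\qquad F\in D^b(\X).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:generator}, quasi-coherent complexes on $\X$ are the same as dg $\Lambda$-modules, and equivariant ones are the same as graded dg $\Lambda$-modules. We may replace $\Lambda$ by its quasi-isomorphic subalgebra $\Lambda_{\geq0}$. Let $E\to S$ correspond to $\Lambda\to\Lambda/\Lambda_{>0}=\Lambda_0$. The module $\Lambda_0$ is finite and $\Lambda$ is smooth, so $S$ is perfect by (F2). Thus $E\to S$ is an augmentation in $D^b(\X)$.

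Since $E$ generates $\perf(\X)$, the complex $\RG(\X,F\otimes S)$ is finite for every perfect $F$. If $x$ is not in the core, take $F=\nu_{x*}\cO$. We find that $\RG(\mathbb A^1,\nu_x^*S)$ is finite. Hence $\nu_x^*S$ has finite support, and by equivariance $x$ is not in the support of $S$.

In particular $S$ has proper support. Now \eqref{eq:serre} is Serre duality, since $\omega^n$ identifies the canonical bundle with $\cO\tw{n\ell}$.
\end{proof}

\begin{example}
Let $\X=T^*Y$ with the scaling action. Then $E$ is the pullback of a generator $V$ of $\perf(Y)$, and $S$ is $V$ placed on the zero section. The Koszul resolution gives
\[
\Omega_p\simeq\RG(Y,\mathcal End(V)\otimes\Omega_Y^p)[-p].
\]
So $\Omega$ is the algebra of differential forms, with coefficients in a generator.
\end{example}

\begin{example}
Let $\X$ be a symplectic vector space on which linear functions have weight one, so that $\ell=2$. Then $E=\cO$, the object $S$ is the skyscraper sheaf at the origin, and $\Omega$ is an exterior algebra. In this case Theorem~\ref{thm:duality} is the duality between the Weyl algebra and the exterior algebra with curvature.
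\end{example}

\section{$\cW$-Modules and dg Quivers}

\subsection{Background on $\cW$-modules}\label{sec:background}

The sheaf $\cA$ is a flat, $\hbar$-adically complete $\C[\![\hbar]\!]$-algebra with $\cA/\hbar\cA=\cO_\X$. The group $\Gm$ acts on it, rationally modulo each power of $\hbar$. As in \cite[\S3.1]{BDMN2}, we adjoin a root of $\hbar$ if necessary so that $\hbar$ has weight one. Modules are equivariant right modules. Everything in this section applies equally to left modules.

Let $\widehat D(\cA)$ be the limit over $k$ of the equivariant quasi-coherent derived categories of $\cA/\hbar^k\cA$. Its objects are the derived $\hbar$-complete equivariant complexes with quasi-coherent reduction. Write $i^*$ for reduction modulo $\hbar$ and $i_*$ for its right adjoint. The resolution $\hbar\colon\cA\tw1\to\cA$ of $\cO_\X$ gives triangles
\begin{equation}\label{eq:triangles}
M\tw1\xrightarrow{\hbar}M\to i_*i^*M,\qquad F\tw1[1]\to i^*i_*F\to F .
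\end{equation}
It also shows that $i^*\tw{-1}[-1]$ is right adjoint to $i_*$. In particular, $i^*$ commutes with limits. By completeness, $M=\lim_kM/\hbar^k$, so $i^*$ is conservative.

An object $M$ has bounded coherent cohomology if and only if $i^*M$ does; this is the derived Nakayama lemma, as in \cite[\S1.6]{KS}. Such objects form the category $D^b(\cA)$. We define $D^b(\cW)$ to be the Verdier quotient of $D^b(\cA)$ by the complexes with $\hbar$-torsion cohomology. These torsion complexes are generated by $i_*D^b(\X)$, and each is killed by a power of $\hbar$. Hence
\begin{equation}\label{eq:homW}
\RHom_\cW(M,M')=\operatorname*{colim}_k\RHom_\cA(M\tw k,M').
\end{equation}
The category $D^b(\cW)$ has a bounded $t$-structure whose heart is the category of good $\cW$-modules. It is therefore idempotent complete \cite{LC}.

With this definition, Ext groups are the sheaf-theoretic ones. For cotangent bundles, $D^b(\cW)$ is the usual derived category of coherent twisted $\mathcal D$-modules. We treat symplectic resolutions in Section~\ref{sec:resolutions}. For general $\X$, we neither use nor assert that $D^b(\cW)$ is the derived category of its heart.

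\begin{lemma}\label{lem:filtration}
For $M,M'\in D^b(\cA)$, the complex $\RHom(M,M')$ is a finite extension of the complexes $\RHom(i^*M,i^*M'\tw j)$ with $j\geq0$. In particular it is finite, and $\RHom(M\tw k,M')=0$ for $k\ll0$.
\end{lemma}

\begin{proof}
We have $\RHom(M,M')=\lim_k\RHom(M,M'/\hbar^k)$, and the fibres in this tower are the stated complexes. By Lemma~\ref{lem:estimate}, they are finite and vanish for $j\gg0$.
\end{proof}

\subsection{Quantizing the generator}

The usual obstructions to deforming an object have negative weight here, and so they vanish for $E$. We give the construction directly.

\begin{lemma}\label{lem:lift}
Let $F\in D^b(\X)$ satisfy $\Hom(F,F\tw k[2])=0$ for all $k\geq1$. Then $F\cong i^*M$ for some $M\in D^b(\cA)$.
\end{lemma}

\begin{proof}
We construct a tower $M_1\leftarrow M_2\leftarrow\cdots$ with $i^*M_k\cong F\oplus F\tw k[1]$, whose transition maps reduce to the identity on $F$ and to zero on the other summand. Take $M_1=i_*F$. The second triangle in \eqref{eq:triangles} splits by hypothesis.

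Given $M_k$, the projection $i^*M_k\to F\tw k[1]$ is adjoint to a map $M_k\to i_*F\tw k[1]$. Let $M_{k+1}$ be its fibre. Then $i^*M_{k+1}$ is the fibre of a map
\[
F\oplus F\tw k[1]\longrightarrow F\tw k[1]\oplus F\tw{k+1}[2]
\]
whose first component is the projection. It is therefore the fibre of a map $F\to F\tw{k+1}[2]$, and this map is zero by hypothesis. So $M_{k+1}$ has the required form. Put $M=\lim_kM_k$ in $\widehat D(\cA)$. Since $i^*$ commutes with limits, $i^*M\cong F$, and hence $M\in D^b(\cA)$.
\end{proof}

By Proposition~\ref{prop:generator} and Lemma~\ref{lem:lift}, each $E_i$ has a lift $\cE_i$. Let $\cE=\bigoplus_i\cE_i$.

\begin{prop}\label{prop:quantum}
The object $\cE$ is a positive generator of $D^b(\cA)$, with $\REnd(\cE)\simeq\Lambda_0$. The map $\cE\to i_*S$ is an augmentation, and there are natural isomorphisms
\begin{equation}\label{eq:qserre}
\RHom(i_*S,M)^*\cong\RHom(M,i_*S\tw{n\ell+1}[2n+1]),\qquad M\in D^b(\cA).
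\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:filtration}, $\RHom(\cE\tw k,\cE)$ is an extension of the $\Lambda_j$ with $j\leq k$. So it vanishes for $k<0$ and equals $\Lambda_0$ for $k=0$. In particular, $i^*$ is an equivalence between the subcategories generated by $\cE\tw k$ and by $E\tw k$.

Let $M\in D^b(\cA)$, with $i^*M\in D^b(\X)_{[u,v]}$. Then $(i^*M)_{(u)}\cong i^*L$ for some $L$ in the subcategory generated by $\cE\tw u$. Lemma~\ref{lem:filtration} gives $\RHom(L,M\tw1)=0$. Hence $i^*L\to i^*M$ lifts to a map $L\to M$, whose cone reduces to an object of $D^b(\X)_{[u+1,v]}$. After finitely many steps the reduction is zero, and so is the cone. Thus the twists of $\cE$ generate.

The statement about the augmentation follows by adjunction. Finally, $\RHom(i_*S,M)=\RHom(S,i^*M\tw{-1}[-1])$, so \eqref{eq:qserre} follows from \eqref{eq:serre}.
\end{proof}

Set $R=\bigoplus_k\RHom(\cE\tw k,\cE)$. This is a graded dg $\C[\hbar]$-algebra. We choose a model that is flat over $\C[\hbar]$ and has no negative weights. Then $R/\hbar R\simeq\Lambda$, and \eqref{eq:homW} gives
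\begin{equation}\label{eq:morita}
D^b(\cW)\simeq\perf\big(R/(\hbar-1)\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:quiver}}

We will apply the next lemma to two different gradings of $R$, so we call the grading in it the \emph{height}.

\begin{lemma}\label{lem:model}
Let $R=\bigoplus_{h\geq0}R^{(h)}$ be a graded dg algebra, flat over $\C[\hbar]$, where $\hbar$ has positive height. Assume that each $R^{(h)}$ is finite, and that $B=R^{(0)}$ and $\Lambda=R/\hbar R$ are smooth. Then there is a graded quasi-isomorphism
\[
\Phi=\big(\C[\hbar]\otimes T_B(V),\delta\big)\longrightarrow R,
\]
where $T_B$ denotes the tensor algebra and $V=\bigoplus_{h>0}V^{(h)}$ is a finite sum of cofibrant perfect $B$-bimodules. On $V^{(h)}$, the differential $\delta$ is the internal differential plus a map to the subalgebra generated by $\hbar$, $B$ and $V^{(<h)}$. Moreover,
\begin{equation}\label{eq:tor}
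B\Lo_\Lambda B\simeq B\oplus V[1].
\end{equation}
\end{lemma}

\begin{proof}
Begin with $\Phi_0=\C[\hbar]\otimes B$. Suppose that $\Phi_{h-1}\to R$ has been constructed and is a quasi-isomorphism in heights less than $h$. Let $V^{(h)}$ be a cofibrant replacement of the $B$-bimodule
\[
\operatorname{Cone}\big(\Phi_{h-1}^{(h)}\to R^{(h)}\big).
\]
It is finite, and hence perfect because $B\otimes B^{\mathrm{op}}$ is smooth. The map from $V^{(h)}$ to the cone has two components. The first defines the differential on the algebra $\Phi_h$ obtained by freely adjoining $V^{(h)}$ to $\Phi_{h-1}$, with $\hbar$ central. The second extends the homomorphism to $\Phi_h\to R$. This is a quasi-isomorphism in heights at most $h$. Let $\Phi=\bigcup_h\Phi_h$.

It remains to show that the process stops. The algebra $\overline\Phi=\Phi/\hbar\Phi$ is quasi-isomorphic to $\Lambda$. For reasons of height, the non-internal part of its differential takes $V$ to tensors of length at least two. The kernel $V\otimes_B\overline\Phi$ of $\overline\Phi\to B$ is a cofibrant right $\overline\Phi$-module, as one sees by filtering $V$ by height. Tensoring it with $B$ kills the tensors of length at least two, and \eqref{eq:tor} follows. By (F2), $B$ is a perfect $\Lambda$-module, so the left side of \eqref{eq:tor} is finite. Thus $V^{(h)}$ is acyclic for $h\gg0$, and we may take it to be zero.
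\end{proof}

First take the height to be the weight, so that $B\simeq\Lambda_0$. By \eqref{eq:morita}, $D^b(\cW)$ is the perfect derived category of $\Phi/(\hbar-1)$. This algebra is obtained from $B$ by finitely many homotopy pushouts along the maps $T_B(V^{(h)}[-1])\to B$. The algebra $B$ is homotopically finitely presented by (F2), and so is its tensor algebra on any perfect bimodule. This proves the first assertion of Theorem~\ref{thm:quiver}.

Now suppose that $Y$ is finite. Give $\RHom(\cE_i\tw k,\cE_j)$ the height $kN+i-j$. By Propositions~\ref{prop:generator} and~\ref{prop:quantum}, the cohomology of $R$ vanishes in negative heights. In height zero it is the algebra $\C^N$ spanned by the identity maps. So we may replace $R$ by its subalgebra $\C^N\oplus R^{(>0)}$ and apply Lemma~\ref{lem:model} with $B=\C^N$. We may take $V$ finite-dimensional, with zero internal differential. Then $T_B(V)$ is the path algebra of a finite graded quiver $Q$, and \eqref{eq:tor} shows that $Q$ depends only on $\Lambda$. The fibres of $\Phi$ at $\hbar=0$ and $\hbar=1$ are quasi-isomorphic to $\Lambda$ and $R/(\hbar-1)$. This completes the proof. \qed

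\begin{remark}
Let $S_1,\dots,S_N\in D^b(\X)$ correspond to the $N$ one-dimensional $\Lambda$-modules of weight zero. They generate the same subcategory as $S$. By \eqref{eq:tor}, the arrows of $Q$ of degree $1-e$ are dual to a basis of $\bigoplus_{i,j}\Ext^e_\X(S_i,S_j)$ with the identity maps removed. By \eqref{eq:serre}, their weights lie in $[0,n\ell]$. This gives the bound on the degree of $\delta$ in $\hbar$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:independence}}

Carry out the constructions above for $\sigma$. Its fixed points and cells are $\sT$-stable, so Lemmas~\ref{lem:extend} and~\ref{lem:lift} produce $\sT$-equivariant objects $E$ and $\cE$. Let $R^{\sT}$ be the sum, over all characters $\mu$ of $\sT$, of the complexes of $\sT$-invariant maps $\cE\tw\mu\to\cE$.

Let $\rho$ be either $\sigma$ or $\tau$, and let $R^\rho$ be the graded endomorphism algebra of $\cE$ as a $\rho$-equivariant module. The natural map $R^{\sT}\to R^\rho$ is a quasi-isomorphism modulo $\hbar$, since both sides reduce to $\Lambda$. The $\rho$-weights of $\Lambda$ are bounded below by Lemma~\ref{lem:estimate}. By completeness, as in Lemma~\ref{lem:filtration}, the same holds for $R^{\sT}$ and $R^\rho$. The cone of the map thus has weights bounded below, and $\hbar$ acts invertibly on it. So it is zero.

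We may therefore choose the finite quiver model $\Phi$ of $R^\sigma$ to be $\sT$-graded, and it is then also a model of $R^\tau$. It suffices to show that the twists of $\cE$ generate the $\tau$-equivariant category $D^b(\cA)$, for then both categories in the theorem are $\perf(\Phi/(\hbar-1))$.

Let $\cE'$ be the positive generator constructed from $\tau$. Write $H(M,M')=\bigoplus_k\RHom(M\tw k,M')$, using $\tau$-weights. In the ind-completion of $D^b(\cA)$, form the triangle
\[
H(\cE,\cE')\Lo_\Phi\cE\to\cE'\to L .
\]
Then $H(\cE,L)=0$. Since $E$ generates $\perf(\X)$, its twists generate the $\tau$-equivariant category $D^b(\X)$. Hence $i_*i^*\cE'$ lies in the subcategory generated by the twists of $i_*E$, and so in that generated by the twists of $\cE$. It follows that $\hbar$ acts invertibly on $H(\cE',L)$.

On the other hand, $H(\cE',L)$ is the cone of
\[
H(\cE,\cE')\Lo_\Phi H(\cE',\cE)\to H(\cE',\cE').
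\]
These three $H$-complexes have weights bounded below, by Lemma~\ref{lem:filtration}. So does the tensor product: since $Q$ is finite, $\Phi$ is a perfect graded bimodule over itself. Therefore $H(\cE',L)=0$, and $L=0$. Being compact, $\cE'$ lies in the thick subcategory generated by the twists of $\cE$. \qed

\section{Koszul Duality and Compactification}\label{sec:koszul}

\subsection{Duality for an augmented generator}

Let $P\to T$ be an augmented positive generator of a category $\cC$. Define
\[
\Xi=\bigoplus_p\RHom(T,T\tw p),\qquad K(M)=\bigoplus_k\RHom(M,T\tw k).
\]
Then $K(M)$ is a graded left $\Xi$-module. By the definition of an augmentation,
\begin{equation}\label{eq:detect}
K(M)_k\cong\RHom(M_{(k)},T\tw k)\cong\RHom(M_{(k)},P\tw k).
\end{equation}
Thus $K(M)$ is finite, and $K(M)_k=0$ if and only if $M_{(k)}=0$.

By \eqref{eq:lower}, $T$ lies in $\cC_{\geq0}$ and the fibre of $P\to T$ lies in $\cC_{\geq1}$. Hence $\Xi$ is finite and has non-negative weights. Moreover, both maps $\REnd(P)\to\RHom(P,T)\leftarrow\REnd(T)$ are quasi-isomorphisms. So $\Xi_0\simeq\REnd(P)$ is smooth. Let $\cT$ be the subcategory generated by all the $T\tw k$, and define $\cT_{<m}$ and $\cT_{\geq m}$ by restricting $k$.

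\begin{lemma}\label{lem:truncate}
For every $M\in\cC$ and $m\in\mathbb Z$, there is a triangle $M'\to M\to M''$ with $M'\in\cC_{\geq m}$ and $M''\in\cT_{<m}$.
\end{lemma}

\begin{proof}
We have $\RHom(\cC_{\geq m},\cT_{<m})=0$. By (F1), the objects admitting such a triangle form a thick subcategory. It contains $P\tw k$ for $k\geq m$. For $k<m$, the object $P\tw k$ is an extension of $T\tw k$ by an object of $\cC_{\geq k+1}$, and we conclude by descending induction on $k$.
\end{proof}

\begin{prop}\label{prop:koszul}
The functor $K\colon\cC^{\mathrm{op}}\to\Dfd(\Xi)$ is an equivalence, and it takes $\cT$ onto the subcategory of perfect graded modules.
\end{prop}

\begin{proof}
Consider the map
\[
\RHom(L,M)\to\RHom_\Xi(K(M),K(L)).
\]
The module $K(T\tw k)$ is free on a generator of weight $k$, so this map is a quasi-isomorphism for $M\in\cT$. Choose $m$ with $L\in\cC_{<m}$, and suppose that $M\in\cC_{\geq m}$. Then the source vanishes. The target also vanishes, because $K(M)$ has a semifree resolution with generators of weight $\geq m$, while $K(L)$ is acyclic in those weights. Lemma~\ref{lem:truncate} now shows that $K$ is fully faithful.

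Since $\cC$ is idempotent complete, the image of $K$ is thick. Filtering by weight, we see that any finite $\Xi$-module is an extension of modules concentrated in a single weight $k$. Such a module is a finite $\Xi_0$-module, and hence is perfect over $\Xi_0$. But $K(P\tw k)$ is the free $\Xi_0$-module of rank one placed in weight $k$. So $K$ is essentially surjective.
\end{proof}

\subsection{$\Omega$-modules}

We apply Proposition~\ref{prop:koszul} twice. For the augmentation $E\to S$ in $D^b(\X)$, the algebra $\Xi$ is $\Omega$, and we call the functor $K_0$. For the augmentation $\cE\to i_*S$ in the category of \emph{left} $\cA$-modules, $\Xi$ is $\Omega^\sharp$, and we call the functor $K$. The functor $i_*$ gives the homomorphism $\Omega\to\Omega^\sharp$.

\begin{lemma}\label{lem:induced}
For $F\in D^b(\X)$, the natural map $\Omega^\sharp\Lo_\Omega K_0(F)\to K(i_*F)$ is a quasi-isomorphism.
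\end{lemma}

\begin{proof}
This is clear for the twists of $S$. Suppose that $F\in D^b(\X)_{\geq m}$. Since $i_*E$ is the cone of $\cE\tw1\to\cE$, the object $i_*F$ lies in $D^b(\cA)_{\geq m}$. So both sides have weights $\geq m$. For general $F$, Lemma~\ref{lem:truncate} shows that the cone of the map has weights $\geq m$ for every $m$. Hence the cone is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
We have seen that $\Omega$ and $\Omega^\sharp$ are finite and have non-negative weights. Apply \eqref{eq:serre} and \eqref{eq:qserre} to the twists of $S$ and of $i_*S$. By naturality, both algebras are Frobenius. We also obtain $\Omega_p^*\simeq\Omega_{n\ell-p}[2n]$, and hence $\Omega_p\simeq0$ for $p>n\ell$. Applying $\RHom(-,S\tw p)$ to the triangle $S\tw1[1]\to i^*i_*S\to S$ gives the last assertion of (1).

The duality $M\mapsto M^\vee=\mathbb R\mathcal Hom_\cA(M,\cA)$ is an anti-equivalence from bounded coherent complexes of right modules to those of left modules, because these complexes are locally perfect. We have $\DR(M)=K(M^\vee)$, so (2) follows from Proposition~\ref{prop:koszul}.

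Duality preserves $\hbar$-torsion, and the torsion complexes are generated by $i_*D^b(\X)$. By Lemma~\ref{lem:induced} and the essential surjectivity of $K_0$, they correspond to the subcategory generated by the modules induced from $\Dfd(\Omega)$. Passing to quotients proves (3).
\end{proof}

\subsection{The stable category}

We return briefly to a general augmented generator $P\to T$. The following argument is modelled on \cite{Or}.

\begin{prop}\label{prop:orlov}
Suppose that, for some integers $a\geq1$ and $e$, we have $\RHom(T,M)^*\cong\RHom(M,T\tw a[e])$ for all $M\in\cC$. Then $\cC_{[0,a-1]}\to\cC/\cT$ is an equivalence.
\end{prop}

\begin{proof}
The hypothesis and \eqref{eq:detect} give
\begin{equation}\label{eq:upper}
M_{(k)}=0\iff\RHom(T\tw{k-a},M)=0 .
\end{equation}
Since $\Xi$ has non-negative weights, it follows that $T\in\cC_{[0,a]}$.

Let $L,M\in\cC_{[0,a-1]}$. Then $\RHom(L,\cT_{<0})=0$, and $\RHom(\cT_{\geq0},M)=0$ by \eqref{eq:upper}. Also $\RHom(\cT_{\geq0},\cT_{<0})=0$, so by (F1) every $Z\in\cT$ lies in a triangle $Z_{\geq0}\to Z\to Z_{<0}$ with ends in these two subcategories. Any map $Z\to M$ therefore factors through $Z_{<0}$. Consequently, among the maps $M\to M'$ with cone in $\cT$, those with cone in $\cT_{<0}$ are cofinal. These induce isomorphisms $\Hom(L,M)\cong\Hom(L,M')$. So the functor is fully faithful.

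By Lemma~\ref{lem:truncate}, every object of $\cC/\cT$ is represented by some $M\in\cC_{[0,b]}$. Suppose that $b\geq a$. The finite $\Xi_0$-module $\RHom(T\tw{b-a},M)$ is perfect, so we can form the evaluation map
\[
\RHom(T\tw{b-a},M)\Lo_{\Xi_0}T\tw{b-a}\longrightarrow M .
\]
Its source lies in $\cT\cap\cC_{[b-a,b]}$. Its cone $M'$ lies in $\cC_{[0,b]}$ and satisfies $\RHom(T\tw{b-a},M')=0$. By \eqref{eq:upper}, $M'\in\cC_{[0,b-1]}$. Essential surjectivity follows by induction on $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $\cC$ be the category $D^b(\cA)$ for left modules. Propositions~\ref{prop:koszul} and~\ref{prop:orlov}, with $a=n\ell+1$, identify $\overline D^{\,\mathrm{op}}$ with the subcategory generated by the $\cE_i\tw k$ for $0\leq k\leq n\ell$. By Propositions~\ref{prop:generator} and~\ref{prop:quantum}, the endomorphism algebra of the sum of these objects is proper and triangular. Its diagonal entries are the algebras $\REnd(V_i)$, each occurring $n\ell+1$ times. It is smooth by (F3). Since $\perf(Y_i)$ is equivalent to its opposite, we obtain the stated decomposition.

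By Theorem~\ref{thm:duality}, $D^b(\cW)$ is the quotient of $\overline D$ by the subcategory generated by $K(i_*D^b(\X))$. Apply Proposition~\ref{prop:orlov} to $D^b(\X)$, with $a=n\ell$. It shows that $D^b(\X)$ is generated by the twists of $S$ together with $\bigoplus_{0\leq k<n\ell}E\tw k$. The twists of $S$ become zero in $\overline D$, so the kernel is generated by the image of this one object.
\end{proof}

\subsection{Symplectic resolutions}\label{sec:resolutions}

Let $\X$ be a conical symplectic resolution, and let $A=\Gamma(\X,\cW)^{\Gm}$. Suppose that localization holds, so that invariant global sections identify good $\cW$-modules with finitely generated $A$-modules. This can be arranged by twisting with a line bundle \cite[Corollary~B.1]{BPW}. The sheaf $\cW$ has no higher cohomology, and every good module is a quotient of a finite sum of copies of it. By descending induction on the cohomological degree, no good module has higher cohomology. Free resolutions therefore compute Ext groups, and $D^b(\cW)\simeq D^b(A\text{-}\mathsf{mod})$. So Theorems~\ref{thm:duality}--\ref{thm:compact} apply to the derived category of all finitely generated $A$-modules.

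We end by recognizing these varieties from $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Under $K_0$, the total Ext algebras of objects of $\Dfd(\Omega)$, summed over degrees and weights, are the opposites of the non-equivariant algebras $\Ext_\X^*(F,F)$ for $F\in D^b(\X)$. If $\X$ is a conical symplectic resolution, these are finite modules over the finitely generated central algebra $\cO(\X)$. So they are Noetherian.

Conversely, suppose that they are all Noetherian. If $e$ is an idempotent in a Noetherian ring $\Gamma$, then $\Gamma e$ is a Noetherian right $e\Gamma e$-module. Apply this to the Ext algebra of $\cO\oplus\nu_{x*}\cO$, for $x$ outside the core. We find that $\cO(\X)$ is Noetherian and that $\C[\mathbb A^1]$ is finite over it. Invariant functions are constant on $Y_1$, and hence on $\X$. So $\cO(\X)$ is a finitely generated, positively graded algebra, and some function of positive weight is nonzero at $x$. Thus the fibre of $\pi\colon\X\to X=\Spec\cO(\X)$ over the vertex is the core.

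Embed $\X$ equivariantly as a dense open subset of a normal variety $\overline\X$ projective over $X$. Then $\cO(\overline\X)=\cO(X)$, so the fibres of $\overline\X\to X$ are connected. The core is open and closed in the central fibre, and therefore equals it. The image of $\overline\X\smallsetminus\X$ in $X$ is closed and $\Gm$-stable and misses the vertex, so it is empty. Hence $\pi$ is projective with connected fibres.

It remains to prove that $\dim X=2n$. Let $\sT$ be the product of the elliptic and Hamiltonian copies of $\Gm$. Let $w_{y,1},\dots,w_{y,2n}$ be its weights on the cotangent space at $y\in Y$. Take a cocharacter $\tau$ in a small open cone around the elliptic one, so that $\tau$ grades $\cO(X)$ positively and every $w_{y,j}(\tau)$ is nonzero. The Lefschetz formula \cite{Th} gives
\[
\sum_{r,k}(-1)^r\dim H^r(\X,\cO)_k\,q^k=\sum_{y\in Y}\prod_{j=1}^{2n}\frac1{1-q^{w_{y,j}(\tau)}}.
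\]
The left side has a pole of order at most $\dim X$ at $q=1$. On the right, the coefficient of $(1-q)^{-2n}$ is
\[
v(\tau)=\sum_{y\in Y}\prod_{j=1}^{2n}w_{y,j}(\tau)^{-1}.
\]
For the Hamiltonian cocharacter, the weights at each $y$ are nonzero and occur in opposite pairs. At that cocharacter every summand of $v$ has sign $(-1)^n$, so $v$ is a nonzero rational function on the Lie algebra of $\sT$. It is therefore nonzero at some $\tau$ in our cone. This forces $\dim X=2n$, and so $\pi$ is birational.
\end{proof}

\end{document}
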